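\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Limits of the principal eigenvalue for age-structured diffusion with advection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Peng and Zhou identified the limits of the principal eigenvalue of an age-structured diffusion--advection operator in four regimes: large advection, small diffusion with and without advection, and large diffusion. We give a short proof of all four results under slightly weaker hypotheses. The upper and lower bounds in both advective regimes come from one explicit formula, which adds a multiple of $e^{-\gamma a}(1-x)^n$ to a function of age alone or subtracts it. No piecewise matching, generalized super-solution or blow-up argument is needed.

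\vspace{0.3cm}\noindent{\em Key words:} Age structure; Principal eigenvalue; Large advection; Small and large diffusion; Sign-changing sub-solution.

\vskip 0.2cm\noindent{\em AMS subject classifications:} 35P15, 35B25, 35K57, 92D25
\end{abstract}

\tableofcontents

\section{Introduction}

A population living in a stream disperses at random and is carried by the current, while its fertility and mortality vary with age and position. Whether it can grow from low density is decided by the sign of a principal eigenvalue. It is therefore natural to ask which part of the habitat determines this eigenvalue when one mode of movement dominates. We study this question for the problem
\begin{equation}\label{linear}
\begin{cases}
u_a=du_{xx}+\Lambda q(x)u_x-\mu(a,x)u-\lambda u, & (a,x)\in(0,a_m)\times(0,1),\\
u_x(a,0)=u_x(a,1)=0, & a\in(0,a_m),\\
u(0,x)=\int_0^{a_m}\beta(a,x)u(a,x)\,da, & x\in(0,1).
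\end{cases}
\end{equation}
Here $a_m\le\infty$ is the maximal age, $d>0$, $\Lambda\in\R$, and $q$ is continuous and strictly positive on $[0,1]$. A real number $\lambda$ is a \emph{principal eigenvalue} if \eqref{linear} has a nonnegative nontrivial solution. The following hypothesis on the birth rate $\beta$ and the death rate $\mu$ is in force throughout.

\begin{assumption}\label{Ass}{\rm
\begin{itemize}
\item[(i)] $\beta,\mu\ge0$, and for each $a_+<a_m$ the maps $x\mapsto\beta(\cdot,x)$ and $x\mapsto\mu(\cdot,x)$ are continuous from $[0,1]$ to $L^\infty(0,a_+)$.
\item[(ii)] There is $a_c\in(0,a_m)$ such that $\beta=0$ for $a\ge a_c$ and $\int_0^{a_c}\min_{x}\beta(a,x)\,da>0$.
\end{itemize}}
\end{assumption}

\begin{remark}{\rm
These conditions follow from those of \cite{KPZ}, where $\beta$ is also required to be $C^2$ in $x$. By (ii), ages beyond $a_c$ do not enter the birth condition, and a solution on $(0,a_c)$ extends uniquely by solving the parabolic equation. As in \cite{KPZ}, we therefore pose \eqref{linear} on $Q=(0,a_c)\times(0,1)$. By (i), we may take $\beta$ and $\mu$ bounded on $Q$ and continuous in $x\in[0,1]$, uniformly in $a$.}
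\end{remark}

The spectral theory of diffusive age-structured equations was developed by Guo and Chan \cite{GC} and Walker \cite{W}, among others, and Kang \cite{K} examined the role of the diffusion rate. For time-periodic parabolic operators, limits under large advection and small diffusion were obtained by Peng and Zhao \cite{PZ} and by Liu, Lou, Peng and Zhou \cite{LLPZ1,LLPZ2}. The limits for \eqref{linear} are due to Kang, Peng and Zhou \cite[Theorems 2.1--2.4]{KPZ}, who also applied them to a nonlinear model that we do not revisit. We know of no other proof of these theorems.

The main obstacle, as pointed out in \cite{KPZ}, is that an error in $\beta$ appears in the birth condition and cannot be absorbed directly into $\lambda$. For the two advective limits, that paper builds four generalized super- and sub-solutions. Each consists of three pieces, joined under conditions on the jumps of the derivative. For small diffusion without advection, it transforms the boundary condition and uses a blow-up argument in the manner of Hess \cite{H}.

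Our proof rests on two observations. First, a sub-solution may change sign, provided that it is positive at one point at age zero. Second, the function $e^{-\gamma a}(1-x)^n$ vanishes at the downstream end, and for suitable $\gamma$ and $n$ it absorbs all errors away from that end: $\gamma$ takes care of the birth condition, and $n$ of the differential equation. We thus freeze the coefficients at $x=1$, take the resulting age profile $h(a)$, and use
\[
h(a)\pm Ke^{\gamma(a_c-a)}(1-x)^n
\]
as super- and sub-solution, for large advection and small diffusion alike. When $\Lambda=0$, we multiply frozen profiles by cut-off functions instead. For large diffusion, a single test function suffices.

Several ingredients are borrowed. The operator $\cM_\lambda$ below comes from \cite{GC,W}. The comparison in Lemma \ref{PE} is the classical Collatz--Wielandt argument, and sign-changing sub-solutions are familiar from the maximum principle of Berestycki, Nirenberg and Varadhan \cite{BNV}. Adding a large multiple of a function that vanishes at one point is the barrier device of Perron's method \cite[Section 2.8]{GT}. Frozen profiles and the weight $e^{-\gamma a}$ already occur in the piecewise constructions of \cite{KPZ}, and sub-solutions supported in a short interval occur in its nonlinear part. The energy estimate for large diffusion is that of \cite{PZ,KPZ}. We apply it to a fixed initial value rather than to the eigenfunction, which removes the need for a priori bounds on the eigenvalue and for a nondegeneracy argument.

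Section \ref{MR} states the results. Section \ref{Pre} derives the tools from textbook parabolic theory and the Krein--Rutman theorem, which are the only outside results we rely on. The limits are proved in Section \ref{Lim}.

\section{Main results}\label{MR}

By Lemma \ref{PE} below, \eqref{linear} has exactly one principal eigenvalue, denoted by $\lambda_0=\lambda_0(d,\Lambda)$. A bar over a function of $x$ denotes its mean over $(0,1)$. For $y\in[0,1]$ and $\kappa\in\R$, put
\[
R(y,\kappa)=\int_0^{a_c}\beta(a,y)e^{-\kappa a-\int_0^a\mu(s,y)ds}\,da .
\]
This function is continuous, and it decreases strictly from $\infty$ to $0$ as $\kappa$ increases. Hence the equations
\[
R(y,\alpha_y)=1,\qquad \max_{y\in[0,1]}R(y,\alpha_{\max})=1,\qquad
\int_0^{a_c}\bar\beta(a)e^{-\bar\alpha a-\int_0^a\bar\mu(s)ds}\,da=1
\]
determine real numbers $\alpha_y$, $\alpha_{\max}$ and $\bar\alpha$ uniquely, and $\alpha_{\max}=\max_{y\in[0,1]}\alpha_y$. In particular, $\alpha_0$ and $\alpha_1$ belong to the endpoints $y=0$ and $y=1$.

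\begin{theorem}[Large advection]\label{T1}
Fix $d>0$. Then $\lambda_0(d,\Lambda)$ is continuous in $\Lambda\in\R$, and
\[
\lim_{\Lambda\to\infty}\lambda_0(d,\Lambda)=\alpha_1,\qquad \lim_{\Lambda\to-\infty}\lambda_0(d,\Lambda)=\alpha_0 .
\]
\end{theorem}

\begin{theorem}[Small diffusion with advection]\label{T2}
Fix $\Lambda\ne0$. Then $\lambda_0(d,\Lambda)$ is continuous in $d>0$. Its limit as $d\to0$ is $\alpha_1$ if $\Lambda>0$, and $\alpha_0$ if $\Lambda<0$.
\end{theorem}

\begin{theorem}[Small diffusion without advection]\label{T3}
The eigenvalue $\lambda_0(d,0)$ is continuous in $d>0$, and $\lim_{d\to0}\lambda_0(d,0)=\alpha_{\max}$.
\end{theorem}

\begin{theorem}[Large diffusion]\label{T4}
For each $\Lambda\in\R$, $\lim_{d\to\infty}\lambda_0(d,\Lambda)=\bar\alpha$.
\end{theorem}

The proofs also allow $d$ and $\Lambda$ to vary together. The limit is $\alpha_1$ whenever $d^2/\Lambda\to0$ with $\Lambda$ bounded below by a positive constant. It is $\bar\alpha$ whenever $d\to\infty$ and $\Lambda^2/d\to0$, as was remarked in \cite{KPZ}.

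\section{Preliminaries}\label{Pre}

In this section we construct $\lambda_0$, prove its continuity, and show how test functions bound it.

\subsection{Existence and continuity of the principal eigenvalue}

Let $X=C([0,1])$ and $V=H^1(0,1)\subset X$. Solutions of the Neumann problem for $u_a=du_{xx}+\Lambda qu_x-\mu u+f$ are understood in the weak sense, which includes strong solutions. That is, $u\in L^2(0,a_c;V)\cap H^1(0,a_c;V')$ and, for almost every $a$,
\begin{equation}\label{weak}
\langle u_a,\zeta\rangle+\int_0^1\big(du_x\zeta'-\Lambda qu_x\zeta+\mu u\zeta\big)dx=\langle f,\zeta\rangle\qquad\text{for all }\zeta\in V.
\end{equation}
We use three standard facts for equations with bounded measurable coefficients; see \cite[Chapter XVIII]{DL} and \cite[Chapter VI]{L}.
\begin{itemize}
\item[(P1)] \emph{Well-posedness.} For $\phi\in L^2(0,1)$ and $f\in L^2(0,a_c;V')$ there is a unique solution with $u(0,\cdot)=\phi$. It satisfies $\|u\|_{L^2(0,a_c;V)}\le C(\|\phi\|_{L^2}+\|f\|_{L^2(0,a_c;V')})$, where $C$ is locally bounded in $(d,\Lambda)\in(0,\infty)\times\R$.
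\item[(P2)] \emph{Weak maximum principle.} If $\phi\ge0$ and $\langle f,\zeta\rangle\ge0$ for all $\zeta\ge0$, then $u\ge0$.
\item[(P3)] \emph{Strong maximum principle.} If $f=0$ and $0\le\phi\not\equiv0$, then $u$ is continuous and positive on $(0,a_c)\times[0,1]$. (This is Harnack's inequality, after even reflection at $x=0,1$.)
\end{itemize}

Write $u(a,\cdot)=U(a)\phi$ for the solution with $f=0$. For $\phi\in X$, (P2) gives
\begin{equation}\label{sup}
|U(a)\phi|\le\|\phi\|_\infty,\qquad U(a)1\ge e^{-a\|\mu\|_\infty}.
\end{equation}
Taking $\zeta=u$ in \eqref{weak} and integrating in $a$, we get
\[
d\|u_x\|^2_{L^2(Q)}\le\tfrac12\|\phi\|_\infty^2+\sqrt{a_c}\,|\Lambda|\,\|q\|_\infty\|\phi\|_\infty\|u_x\|_{L^2(Q)}.
\]
Hence, with $C$ depending only on $a_c$ and $q$,
\begin{equation}\label{energy}
\|u_x\|_{L^2(Q)}\le C\big(d^{-1/2}+|\Lambda|/d\big)\|\phi\|_\infty .
\end{equation}

Define
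\[
\cM_\lambda\phi=\int_0^{a_c}\beta(a,\cdot)e^{-\lambda a}U(a)\phi\,da .
\]
By (P1), $\cM_\lambda$ maps $L^2(0,1)$ into $X$. The solutions of \eqref{linear} are exactly the functions $e^{-\lambda a}U(a)\phi$ with $\phi=\cM_\lambda\phi$. By (P3), if $0\le\phi\not\equiv0$, then $(\cM_\lambda\phi)(x)$ is positive and strictly decreasing in $\lambda$ for every $x\in[0,1]$.

\begin{lemma}\label{PE}
Problem \eqref{linear} has a unique principal eigenvalue $\lambda_0$, and $\cM_{\lambda_0}\phi_0=\phi_0$ for some strictly positive $\phi_0\in X$. Moreover, for $\lambda\in\R$ and $\psi\in X$:
\begin{itemize}
\item[\rm(i)] if $\cM_\lambda\psi\le\psi$ and $\min\psi>0$, then $\lambda_0\le\lambda$;
\item[\rm(ii)] if $\cM_\lambda\psi\ge\psi$ and $\max\psi>0$, then $\lambda_0\ge\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{sup}, \eqref{energy} and the continuity of $\beta$ in $x$, the image under $\cM_\lambda$ of the unit ball of $X$ is bounded and equicontinuous. Thus $\cM_\lambda$ is compact and strongly positive on $X$. By the Krein--Rutman theorem \cite{KR}, the spectral radius $r(\lambda)$ of such an operator is a positive eigenvalue with a strictly positive eigenfunction.

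Since $r(\lambda)=\lim_k\|\cM_\lambda^k1\|_\infty^{1/k}$, the operator inequality $\cM_\lambda\le e^{a_c|\lambda-\lambda'|}\cM_{\lambda'}$ shows that $r$ is continuous. Also $\min\cM_\lambda1\le r(\lambda)\le\max\cM_\lambda1$, so \eqref{sup} gives $r(-\infty)=\infty$ and $r(\infty)=0$. Choose $\lambda_0$ with $r(\lambda_0)=1$, and let $\phi_0$ be the positive eigenfunction.

In case (ii), let $m=\max(\psi/\phi_0)>0$ be attained at $x_*$. Then $\psi\le m\phi_0$, so
\[
m\,\cM_{\lambda_0}\phi_0(x_*)=\psi(x_*)\le\cM_\lambda\psi(x_*)\le m\,\cM_\lambda\phi_0(x_*),
\]
which forces $\lambda\le\lambda_0$. In case (i), take $m=\min(\psi/\phi_0)>0$ and reverse the inequalities. Finally, if $\lambda$ is any principal eigenvalue, the initial value $\psi=\cM_\lambda\psi$ of its eigenfunction is continuous and strictly positive. Both (i) and (ii) apply, so $\lambda=\lambda_0$.
\end{proof}

The next lemma contains all the continuity assertions of Section \ref{MR}.

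\begin{lemma}\label{cont}
The function $\lambda_0$ is continuous on $(0,\infty)\times\R$.
\end{lemma}

\begin{proof}
Fix $(d,\Lambda)$, let $u=U(a)\phi_0$, and mark with a tilde the objects belonging to $(\tilde d,\tilde\Lambda)$. The difference $\tilde U(a)\phi_0-u$ solves \eqref{weak} for $(\tilde d,\tilde\Lambda)$, with zero initial value and
\[
\langle f,\zeta\rangle=\int_0^1\big((d-\tilde d)u_x\zeta'+(\tilde\Lambda-\Lambda)qu_x\zeta\big)dx.
\]
By (P1), $\tilde\cM_\lambda\phi_0\to\cM_\lambda\phi_0$ in $X$ as $(\tilde d,\tilde\Lambda)\to(d,\Lambda)$. For $\epsilon>0$, the strict inequalities $\cM_{\lambda_0+\epsilon}\phi_0<\phi_0<\cM_{\lambda_0-\epsilon}\phi_0$ on $[0,1]$ therefore persist for nearby parameters. Lemma \ref{PE} then gives $|\tilde\lambda_0-\lambda_0|\le\epsilon$.
\end{proof}

\subsection{Super- and sub-solutions}

For a given $\lambda\in\R$, set
\[
\cL w=w_a-dw_{xx}-\Lambda qw_x+(\mu+\lambda)w,\qquad
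\cB w=w(0,\cdot)-\int_0^{a_c}\beta(a,\cdot)w(a,\cdot)\,da .
\]
Below, $w$ is always a finite sum of products of a Lipschitz function of $a$ and a $C^2$ function of $x$. Inequalities are required for almost every $a$. The sign $\sigma=1$ refers to super-solutions and $\sigma=-1$ to sub-solutions.

\begin{lemma}\label{comp}
Let $\sigma\in\{1,-1\}$, and suppose that
\[
\sigma\cL w\ge0,\qquad\sigma\cB w\ge0,\qquad\sigma w_x(\cdot,0)\le0\le\sigma w_x(\cdot,1).
\]
If $\sigma=1$ and $\min w(0,\cdot)>0$, then $\lambda_0\le\lambda$. If $\sigma=-1$ and $\max w(0,\cdot)>0$, then $\lambda_0\ge\lambda$.
\end{lemma}

\begin{proof}
Put $\psi=w(0,\cdot)$. The function $\sigma(e^{\lambda a}w-U(a)\psi)$ vanishes at $a=0$ and solves \eqref{weak} with
\[
\langle f,\zeta\rangle=\sigma e^{\lambda a}\Big(\int_0^1\zeta\,\cL w\,dx+d\,[w_x\zeta]_{x=0}^{x=1}\Big).
\]
It is nonnegative by (P2). Hence $\sigma(\psi-\cM_\lambda\psi)\ge\sigma\cB w\ge0$, and Lemma \ref{PE} applies.
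\end{proof}

Freezing the coefficients at a point gives a strict super- or sub-solution near that point.

\begin{lemma}\label{frozen}
Let $y\in[0,1]$, $\lambda\ne\alpha_y$ and $\sigma=\operatorname{sign}(\lambda-\alpha_y)$. There are a positive Lipschitz function $h=h(a)$ with $h(0)=1$, a number $\eta>0$ and a relatively open interval $I\subset[0,1]$ containing $y$, such that
\[
\sigma\cL h\ge\eta\quad\text{and}\quad\sigma\cB h\ge\eta\qquad\text{for }x\in I .
\]
The functions $\cL h$ and $\cB h$ are bounded. Neither they nor $h,\eta,I$ depend on $d$ or $\Lambda$.
\end{lemma}

\begin{proof}
Take $\kappa=(\lambda+\alpha_y)/2$ and $h(a)=e^{-\kappa a-\int_0^a\mu(s,y)ds}$. Then
\[
\cL h=\big(\lambda-\kappa+\mu(a,x)-\mu(a,y)\big)h,\qquad \cB h=1-\int_0^{a_c}\beta(a,x)h(a)\,da .
\]
At $x=y$ these equal $(\lambda-\kappa)h$ and $1-R(y,\kappa)$, which have sign $\sigma$ and are bounded away from zero. Both are continuous in $x$, uniformly in $a$.
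\end{proof}

\section{Limiting behaviors of the principal eigenvalue}\label{Lim}

In each regime we fix a number $\lambda$ above or below the asserted limit, and show that $\lambda_0$ is eventually at most or at least $\lambda$, respectively.

\subsection{Large advection and small diffusion with advection}

\begin{proposition}\label{adv}
Let $c>0$. Then $\lambda_0(d,\Lambda)\to\alpha_1$ as $d^2/\Lambda\to0$ with $\Lambda\ge c$.
\end{proposition}

\begin{proof}
Fix $\lambda\ne\alpha_1$, and take $\sigma,h,\eta,I$ from Lemma \ref{frozen} with $y=1$. Put $\gamma=2\|\beta\|_\infty$, choose an integer $n\ge3$ with $nc\min q\ge2(\gamma+|\lambda|+1)$, and define
\[
z(x)=(1-x)^n,\qquad v(a,x)=e^{\gamma(a_c-a)}z(x).
\]
With $b=\Lambda\min q$ and $\xi=1-x\in[0,1]$, we have $(\gamma+|\lambda|+1)z\le\frac12nb\,\xi^{n-1}$. Therefore
\[
dz''+\Lambda qz'+(\gamma+|\lambda|+1)z\le n\xi^{n-2}\Big(nd-\frac{b\xi}{2}\Big)\le\frac{2n^3d^2}{b}.
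\]
For the last step, note that the bracket is at most $nd$ and is positive only if $\xi<2nd/b$, while $\xi^{n-2}\le\xi$. Since $\mu\ge0$ and $\int_0^{a_c}\beta e^{-\gamma a}da\le\frac12$, it follows that
\begin{equation}\label{v}
\cL v\ge z-2n^3e^{\gamma a_c}\frac{d^2}{b},\qquad \cB v\ge\frac z2 .
\end{equation}

Outside $I$, the function $z$ is bounded below by a positive constant. So there is $K>0$, independent of $d$ and $\Lambda$, such that
\begin{equation}\label{K}
\sigma\cL h+\frac{Kz}{2}\ge\eta,\qquad\sigma\cB h+\frac{Kz}{2}\ge\eta\qquad\text{for all }x\in[0,1].
\end{equation}
Now set
\[
w=h+\sigma Kv .
\]
By \eqref{v} and \eqref{K}, $\sigma\cB w\ge\eta$, and $\sigma\cL w\ge0$ as soon as $d^2/\Lambda$ is small. Next, $\sigma w_x=Kv_x$ is negative at $x=0$ and zero at $x=1$. Finally, $w(0,\cdot)\ge1$ if $\sigma=1$, and $w(0,1)=1$ if $\sigma=-1$. Lemma \ref{comp} gives $\lambda_0\le\lambda$ when $\lambda>\alpha_1$, and $\lambda_0\ge\lambda$ when $\lambda<\alpha_1$.
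\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For $\Lambda>0$, both limits are special cases of Proposition \ref{adv}. The reflection $x\mapsto1-x$ reverses the sign of $\Lambda$, preserves the hypotheses and exchanges $\alpha_0$ with $\alpha_1$. This settles the case $\Lambda<0$. Continuity is Lemma \ref{cont}.
\end{proof}

\subsection{Small diffusion without advection}

\begin{proof}[Proof of Theorem \ref{T3}]
Continuity is again Lemma \ref{cont}. Since $\Lambda=0$, for $h=h(a)$ and $z=z(x)$ we have
\begin{equation}\label{product}
\cL(hz)=z\,\cL h-dhz'',\qquad\cB(hz)=z\,\cB h .
\end{equation}

\textbf{Step 1.} Let $\lambda<\alpha_{\max}$. Apply Lemma \ref{frozen} at a point $y$ with $\alpha_y=\alpha_{\max}$, so that $\sigma=-1$. Choose an interval $[x_0,x_0+\pi/k]\subset I\cap(0,1)$ with $k>0$. Let $z=\sin^3k(x-x_0)$ on this interval and $z=0$ elsewhere. Then $z\in C^2$, $z\ge0$ and $z''\ge-3k^2z$. By \eqref{product}, for small $d$,
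\[
\cL(hz)\le(3k^2d\max h-\eta)z\le0,\qquad\cB(hz)\le0 .
\]
As $z'(0)=z'(1)=0$, Lemma \ref{comp} gives $\lambda_0\ge\lambda$.

\textbf{Step 2.} Let $\lambda>\alpha_{\max}$. Now Lemma \ref{frozen} applies with $\sigma=1$ at every $y\in[0,1]$. Shrink each interval so that it contains no endpoint of $[0,1]$ other than, possibly, its own point $y$. Extract a finite cover $\{I_j\}$ of $[0,1]$, with corresponding $h_j$ and $\eta_j$, and take a smooth partition of unity $\{z_j\}$ subordinate to it. Each endpoint lies in just one $I_j$, so all $z_j$ are constant near $0$ and near $1$. By \eqref{product}, $w=\sum_jh_jz_j$ satisfies, for small $d$,
\[
\cL w\ge\min_j\eta_j-d\sum_j\|h_jz_j''\|_\infty\ge0,\qquad\cB w\ge0 .
\]
Since $w(0,\cdot)=1$ and $w_x=0$ at both endpoints, Lemma \ref{comp} gives $\lambda_0\le\lambda$.
\end{proof}

\subsection{Large diffusion}

\begin{proof}[Proof of Theorem \ref{T4}]
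Fix $\lambda\ne\bar\alpha$, and put
\[
p(a)=e^{-\int_0^a\bar\mu(s)ds},\qquad\psi(x)=\int_0^{a_c}\beta(a,x)e^{-\lambda a}p(a)\,da .
\]
Then $\psi\in X$ is strictly positive. Its mean satisfies $\bar\psi<1$ if $\lambda>\bar\alpha$, and $\bar\psi>1$ if $\lambda<\bar\alpha$. By Lemma \ref{PE}, it suffices to show that $\cM_\lambda\psi\to\bar\psi\,\psi$ uniformly as $d\to\infty$.

Let $u=U(a)\psi$ and $g(a)=\int_0^1|u_x(a,x)|\,dx$, so that $|u-\bar u|\le g$. Below, $C$ is independent of $d$ and $\Lambda$. Taking $\zeta=1$ in \eqref{weak} yields
\[
|\bar u'+\bar\mu\,\bar u|=\Big|\int_0^1\big(\Lambda qu_x-\mu(u-\bar u)\big)dx\Big|\le C(1+|\Lambda|)g,\qquad\bar u(0)=\bar\psi .
\]
Hence $|u-\bar\psi p|\le g+C(1+|\Lambda|)\|g\|_{L^1(0,a_c)}$. Multiply by $\beta e^{-\lambda a}$, integrate in $a$ and use \eqref{energy} to obtain
\[
\|\cM_\lambda\psi-\bar\psi\,\psi\|_\infty\le C(1+|\Lambda|)\|g\|_{L^1(0,a_c)}\le C(1+|\Lambda|)\big(d^{-1/2}+|\Lambda|/d\big).
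\]
The right-hand side tends to zero as $d\to\infty$, for fixed $\Lambda$ and more generally when $\Lambda^2/d\to0$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BNV} H.~Berestycki, L.~Nirenberg and S.R.S.~Varadhan. The principal eigenvalue and maximum principle for second-order elliptic operators in general domains. {\em Comm. Pure Appl. Math.}, 47(1):47--92, 1994.

\bibitem{DL} R.~Dautray and J.-L.~Lions. {\em Mathematical Analysis and Numerical Methods for Science and Technology, Vol.~5: Evolution Problems I}. Springer, Berlin, 1992.

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger. {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, Berlin, 1983.

\bibitem{GC} B.Z.~Guo and W.L.~Chan. On the semigroup for age dependent population dynamics with spatial diffusion. {\em J. Math. Anal. Appl.}, 184(1):190--199, 1994.

\bibitem{H} P.~Hess. {\em Periodic-Parabolic Boundary Value Problems and Positivity}. Longman, 1991.

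\bibitem{K} H.~Kang. The effects of diffusion on the principal eigenvalue for age-structured models with random diffusion. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 152(1):258--280, 2022.

\bibitem{KPZ} H.~Kang, R.~Peng and M.~Zhou. The principal eigenvalue of an age-structured operator with diffusion and advection: qualitative analysis and an application. arXiv:2512.13234, 2025.

\bibitem{KR} M.G.~Krein and M.A.~Rutman. Linear operators leaving invariant a cone in a Banach space. {\em Uspekhi Mat. Nauk}, 3(1):3--95, 1948.

\bibitem{L} G.M.~Lieberman. {\em Second Order Parabolic Differential Equations}. World Scientific, River Edge, NJ, 1996.

\bibitem{LLPZ1} S.~Liu, Y.~Lou, R.~Peng and M.~Zhou. Asymptotics of the principal eigenvalue for a linear time-periodic parabolic operator I: Large advection. {\em SIAM J. Math. Anal.}, 53(5):5243--5277, 2021.

\bibitem{LLPZ2} S.~Liu, Y.~Lou, R.~Peng and M.~Zhou. Asymptotics of the principal eigenvalue for a linear time-periodic parabolic operator II: Small diffusion. {\em Trans. Amer. Math. Soc.}, 374(7):4895--4930, 2021.

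\bibitem{PZ} R.~Peng and X.-Q.~Zhao. Effects of diffusion and advection on the principal eigenvalue of a periodic-parabolic problem with applications. {\em Calc. Var. Partial Differential Equations}, 54(2):1611--1642, 2015.

\bibitem{W} C.~Walker. Some remarks on the asymptotic behavior of the semigroup associated with age-structured diffusive populations. {\em Monatsh. Math.}, 170(3):481--501, 2013.

\end{thebibliography}

\end{document}
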